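# Edge corrections to the hydrodynamic limit of kinetic microchannel flows with heterogeneous boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study steady linearized kinetic flow in a microchannel whose walls reflect specularly on some patches and partially accommodate on the others. The analysis covers the hard-sphere Boltzmann equation and the lattice kinetic equation of Benzi *et al.* (2006). For every periodic Lipschitz pattern we prove convergence to Stokes flow with mixed free-shear and no-slip conditions, and identify the leading correction with an $O(Kn)$ remainder. The convergence rate is $Kn\log(1/Kn)$, and it is sharp. For strips we obtain the complete first-order correction to the slip lengths of Philip (1972) and Lauga & Stone (2003). It involves two constants that depend only on the gas and the wall law. We compute both for the lattice model, one of them in closed form.

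## 1 Introduction

The throughput of a microchannel depends strongly on what happens close to its walls, and patterning the walls is a standard way to increase it. The reference configuration is a periodic array of free-shear and no-slip strips. Its effective slip length was found by Philip (1972) for longitudinal flow and by Lauga & Stone (2003) for transversal flow. Asmolov & Vinogradova (2012) review the later continuum theory.

Benzi, Biferale, Sbragaglia, Succi & Toschi (2006) proposed a kinetic description of such walls. A particle is reflected specularly with a position-dependent probability $s$ and is otherwise bounced back. By a formal expansion they obtained a local Navier law, with slip length proportional to $Kn\,s/(1-s)$ and remainder $O(Kn^2)$. Their simulations recovered the continuum values for strips at small $Kn$. They also showed a marked increase of the slip length with $Kn$, which was attributed to second-order slip on the no-slip strips.

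That expansion is not uniform. Where a free-shear patch ends, the Stokes stress diverges as the inverse square root of the distance, so the flow near the edge is never hydrodynamic. Classical slip-flow theory (Sone 2007) and the limit theorems for Maxwell walls (Masmoudi & Saint-Raymond 2003; Jiang & Masmoudi 2017) do not describe such junctions. Chen & Duan (2024) proved well-posedness for mixed specular and diffuse walls at fixed $Kn$. Two-dimensional kinetic layers have been studied at a jump of wall temperature (Taguchi & Tsuji 2020) and for neutron transport in polygons (Ouyang & Wu 2026).

The closest results belong to continuum theory. Costabel & Dauge (1996) found $\varepsilon\log\varepsilon$ terms when a Robin–Neumann problem for the planar Laplacian tends to a Dirichlet–Neumann problem; see also Gravina & Leoni (2019). We know of no corresponding result for a kinetic equation.

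We have two aims. The first is to prove the hydrodynamic limit, with its leading correction, for general patterns. The second is to determine the whole first-order Knudsen effect for strips, including the part that the Navier law misses.

Section 2 defines the models. Section 3 treats general patterns and section 4 treats strips. Conclusions follow in section 5, and the proofs are in the appendices.

## 2 Kinetic formulation

The channel has height $L_z=2h$ and carries the same pattern on both walls. We work in its lower half $\Omega=\mathbb T\times(0,h)$, where $\mathbb T=(\mathbb R/\mathbb Z)^2$, with specular reflection at $z=h$. The relative perturbation $f$ of the equilibrium $\mu$ solves

$$\mathcal Af:=v\cdot\nabla f+\varepsilon^{-1}\mathcal Lf=\varepsilon F\cdot v,\qquad F\in L^2(\Omega)^3. \tag{1}$$

Brackets $\langle\cdot\rangle$ denote the average in $v$ with respect to $\mu$. We write $P$ for the projection onto $\ker\mathcal L$ and $f^\perp=f-Pf$. We consider two models.

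- **Hard spheres.** Here $\mu$ is the standard Gaussian, $\mathcal L$ is the linearized collision operator, and $\ker\mathcal L=\mathrm{span}\{1,v,|v|^2\}$.
- **Lattice.** Here $v=\sqrt3\,c$, where $c$ runs over the D3Q19 velocities with weights $1/3$, $1/18$, $1/36$. We take $\mathcal L=I-P$ and $\ker\mathcal L=\mathrm{span}\{1,v\}$. This is the linearization, with standard forcing, of the space-continuous equation in §3 of Benzi *et al.* In their notation $\varepsilon=Kn\,L_z$.

Put $\|f\|^2=\int\langle(1+|v|)f^2\rangle$ and $\|f\|_*^2=\int\langle(1+|v|)^{-1}f^2\rangle$. In both models $\mathcal L$ is symmetric and commutes with the symmetries of the cube. It satisfies $\|\mathcal Lf\|_*\lesssim\|f^\perp\|$ and $\int\langle f\mathcal Lf\rangle\asymp\|f^\perp\|^2$ (Cercignani, Illner & Pulvirenti 1994).

Let $A=(v\otimes v)^\perp$ and $\hat A=\mathcal L^{-1}A$. We normalize $\mathcal L$ so that

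$$\langle v_iv_j\,\hat A:M\rangle=M_{ij}+M_{ji}\qquad\text{for traceless }M.$$

Then $\varepsilon$ is the kinematic viscosity divided by the isothermal sound speed.

At $z=0$, write $f^\pm(v)=f(\pm v)$ for $v_3>0$. Let $(\cdot,\cdot)$ and $|\cdot|$ be the scalar product and norm with weight $v_3\,d\mu$ on $\{v_3>0\}$. Let $T$ reverse $(v_1,v_2)$, and let $\Pi$ be the orthogonal projection onto constants. The wall law is $f^+=Kf^-$, with

$$K=T\ \text{ outside }D,\qquad K=sT+(1-s)\big[\alpha\Pi+(1-\alpha)I\big]\ \text{ on }D. \tag{2}$$

Here $D\subset\mathbb T$ is a nonempty open Lipschitz set, $0\le s<1$ and $0\le\alpha\le1$. The choice $\alpha=1$ is Maxwell's law. The choice $\alpha=0$ is the law of Benzi *et al.* with $s_0=s$ and $s_1=1$.

Solutions are sought in $W=\{f:\|f\|+\|v\cdot\nabla f\|_*<\infty\}$. Appendix A shows that they exist and determine a unique velocity $u_\varepsilon=\langle vf\rangle$. The generalized flow rate is $Q_\varepsilon(F)=\int_\Omega F\cdot u_\varepsilon$.

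## 3 Hydrodynamic limit

The limiting problem is

$$-\Delta u+\nabla p=F,\qquad\nabla\cdot u=0,$$

with $u_3=0$ on both planes and $\partial_zu_\parallel=0$ at $z=h$. On the patterned wall,

$$U:=u_\parallel|_{z=0}=0\ \text{ on }D,\qquad t:=\partial_zu_\parallel|_{z=0}=0\ \text{ outside }\bar D.$$

Put $Q_0=\int F\cdot u$, and let $\hat t(k)$, $k\in2\pi\mathbb Z^2$, be the Fourier coefficients of the wall stress.

The slip coefficient $\zeta$ of the material $D$ is defined by Kramers' problem. This asks for a solution

$$\Phi=(\sigma+\zeta)v_1-\hat A_{13}+\varphi(\sigma,v) \tag{3}$$

of $v_3\partial_\sigma\Phi+\mathcal L\Phi=0$ on $\sigma>0$ that obeys the wall law of $D$, with $\varphi$ decaying. We have $\zeta>0$ except for pure bounce-back, where $\zeta=0$. For the lattice with $\alpha=0$, we have $\varphi=0$ and $\zeta=\sqrt3\,s/(1-s)$, which is the local law of Benzi *et al.* For hard spheres on a diffuse wall, $\zeta\approx1.40$ (Ohwada, Sone & Aoki 1989).

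A naive use of the Navier law would add $\zeta\varepsilon\int|t|^2$ to the flow rate, but this integral generally diverges. The kinetic equation cuts it off at the mean free path.

**Theorem 1.** *For both models, every Lipschitz pattern and all small $\varepsilon$,*

$$\Big|Q_\varepsilon(F)-Q_0(F)-\zeta\varepsilon\sum_{|k|\le1/\varepsilon}|\hat t(k)|^2\Big|\le C\varepsilon\|F\|_{L^2}^2, \tag{4}$$

$$\|u_\varepsilon-u\|_{L^2}\le C\varepsilon\big(1+\zeta\log(1/\varepsilon)\big)\|F\|_{L^2}, \tag{5}$$

*where $C$ does not depend on $\varepsilon$ or $F$. Suppose also that $\partial D$ and $F$ are smooth. Let $d$ be the distance to $\partial D$, and let $a=\lim_{d\to0}d^{1/2}t$ be the stress intensity. Then*

$$Q_\varepsilon=Q_0+\zeta\,\varepsilon\log(1/\varepsilon)\oint_{\partial D}|a|^2+O(\varepsilon). \tag{6}$$

The proof, in Appendix B, uses the reciprocity behind Cercignani's (1969) variational principle, which makes the error in $Q_\varepsilon$ quadratic in the residual of a trial function. The main task is to build a trial function that satisfies the conservation laws and the specular condition exactly, even at the edges.

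Reciprocity also gives an exact identity for every $\varepsilon>0$. If $f_o$ is the part of $f$ that is odd in $v$, then

$$\varepsilon\frac{dQ_\varepsilon}{d\varepsilon}=\frac2{\varepsilon^2}\int_\Omega\langle f_o\mathcal Lf_o\rangle+\frac1{2\varepsilon}\int_{\mathbb T}\big(|f^-|^2-|f^+|^2\big)\ge0. \tag{7}$$

So the growth of slip with $Kn$ observed by Benzi *et al.* holds for every pattern and every Knudsen number.

## 4 Results for strips

Let $D$ be a finite union of strips with distinct edges $x_1=x_j$. Take $F=e_2/h$ for longitudinal flow and $F=e_1/h$ for transversal flow, and label these cases $\theta=1$ and $\theta=2$. The stress $t$ is then a scalar of mean one, with intensities $a_j$ at the edges. The slip length is $L_s(\varepsilon)=Q_\varepsilon-h/3$, so that the flow rate gain is $1+6L_s/L_z$.

### 4.1 Edge constants and Knudsen effects

**Theorem 2.** *For both models there are constants $C_1,C_2$, depending only on $\mathcal L$, $s$ and $\alpha$, such that for every pattern of strips and every $h$,*

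$$L_s(\varepsilon)=L_s(0)+\zeta\varepsilon\int_{d>\varepsilon}t^2+\varepsilon\,C_\theta\sum_ja_j^2+o(\varepsilon). \tag{8}$$

Consider one strip per period, with free-shear fraction $\xi$. In a deep channel the stress is Philip's, for both orientations:

$$t=\frac{\cos\pi x_1}{\sqrt{\cos^2\pi x_1-\sin^2(\pi\xi/2)}},\qquad|x_1|<\frac{1-\xi}2.$$

At finite $h$, the logarithmic integral equation for $t$ changes by an exponentially small smoothing operator. By Carleman's inversion formula, the coefficients in (8) converge to their deep-channel values as $h\to\infty$. With these values, elementary integration turns (8) into

$$L_s=\frac1{\theta\pi}\log\sec\frac{\pi\xi}2+\zeta\varepsilon(1-\xi)+\frac\varepsilon\pi\tan\frac{\pi\xi}2\left[\zeta\log\frac{\sin\pi\xi}{\pi\varepsilon}+C_\theta\right]+o(\varepsilon). \tag{9}$$

The first term is the classical result, normalized as in Asmolov & Vinogradova (2012). When $\zeta>0$ the logarithmic term is nonzero, so the rate (5) is sharp. This term is the same for both orientations. It therefore lowers the ratio of the two slip lengths below its continuum value 2.

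### 4.2 Exact results for the lattice model

With $X=9y^2$, $Z=9w^2$ and $S=X+Z$, define

$$g_1(y,w)=\frac1{w^2+y^2/(1+6y^2)},$$

$$g_2(y,w)=\frac{w^2}{(y^2+w^2)^2}+\frac{18X\big[S(X^2+8XZ+4Z^2)+2XZ(S^2+5Z^2)\big]}{S^2\big[9S^2+3S^3+6XZS+5XZ(X-Z)^2\big]},$$

$$M_\theta(y)=\theta|y|\Big(\zeta+\frac1\pi\int_{\mathbb R}g_\theta(y,w)\,dw\Big).$$

**Theorem 3.** *For the lattice model with $\alpha=0$,*

$$C_\theta=\zeta(\gamma_E+\log4)+\frac1\theta\int_0^\infty\big[\log M_\theta(y)-\theta\zeta y\,\mathbf 1_{y<1}\big]\frac{dy}{y^2}, \tag{10}$$

*where $\gamma_E$ is Euler's constant. In particular,*

$$C_1=\zeta\Big(1+\gamma_E+\log\frac8{\sqrt6}\Big)+\sqrt{6-\zeta^2}\,\arccos\frac\zeta{\sqrt6}, \tag{11}$$

*continued analytically for $\zeta>\sqrt6$.*

In the main test case of Benzi *et al.*, $s_0=0$ and $s_1=1$, their local law has no first-order dependence on $Kn$. Yet (9) and (11) give, for longitudinal strips,

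$$L_s=\frac1\pi\log\sec\frac{\pi\xi}2+\sqrt{\tfrac32}\;Kn\,L_z\tan\frac{\pi\xi}2+o(Kn).$$

Also $C_2>0$, because $M_2(y)>1$ for $y\ne0$. The leading Knudsen effect is therefore of first order, and it comes from the edges. In longitudinal flow it amounts to moving each edge into the no-slip strip by $\sqrt{3/2}\,Kn\,L_z$.

For $\zeta>0$, the calculation of Appendix D also applies to Stokes flow with Navier length $\zeta\varepsilon$ on $D$. It gives (10) with $M_\theta$ replaced by the strictly smaller function $1+\theta\zeta|y|$. The Navier law thus captures the logarithm but underestimates the term of order $\varepsilon$.

## 5 Conclusions

For walls with free-shear patches, the formal expansion of Benzi *et al.* is replaced by Theorem 1, which holds for hard spheres as well as for the lattice model. For strips, two edge constants complete the first-order theory.

The results concern steady linearized flow over flat walls, and they do not include the spatial discretization error of a lattice Boltzmann scheme. For hard spheres, we prove that $C_1$ and $C_2$ exist but do not evaluate them. For curved edges, the term of order $\varepsilon$ is bounded but not identified.

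## Appendix A. Kinetic estimates

**Traces and reciprocity.** Multiplying $v\cdot\nabla f$ by $\mathrm{sgn}(v_3)\chi f$, with $\chi$ a cutoff, bounds the traces $f^\pm$ in $L^2$ by $\|f\|+\|v\cdot\nabla f\|_*$. The bound is local, and Green's formula holds in $W$.

The operator $K$ is a self-adjoint contraction. On $D$ it has the following properties.

- It equals $-\gamma$ on $T$-odd functions, where $\gamma=s-(1-s)(1-\alpha)\in[-1,1)$.
- It equals $1-(1-s)\alpha$ on the space $\mathcal E$ of $T$-even functions orthogonal to $1$.

Write $g^*(v)=g(-v)$. For functions that are specular at $z=h$, put

$$\mathcal B(f,g)=\int_\Omega\langle g^*\mathcal Af\rangle+\int_{\mathbb T}(g^-,f^+-Kf^-).$$

At the wall, $\langle v_3g^*f\rangle=(g^-,f^+)-(g^+,f^-)$. Green's formula then shows that $\mathcal B$ is symmetric.

Let $\mathcal N=\mathrm{span}\{1,|v|^2\}$ for hard spheres with $\alpha=0$, and $\mathcal N=\mathrm{span}\{1\}$ otherwise.

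**Lemma 1.** *Let $\omega\subset\Omega$ be a Lipschitz domain containing a half-ball whose flat face $\Sigma$ lies in $D$. Then*

$$\inf_{n\in\mathcal N}\|f-n\|_\omega\le C_\omega\Big(\|\mathcal Af\|_{*,\omega}+(1+\varepsilon^{-1})\|f^\perp\|_\omega+\|f^+-Kf^-\|_{L^2(\Sigma)}\Big).$$

*Proof.* Call the bracket $R$. Write $Pf=\rho+v\cdot u+\vartheta|v|^2$, omitting $\vartheta$ for the lattice. The polynomials $v_i$, $v_iv_j$ ($i\le j$) and, for hard spheres, $v_i|v|^2$ are linearly independent in $L^2(\mu)$. Taking moments of

$$v\cdot\nabla Pf=\mathcal Af-\varepsilon^{-1}\mathcal Lf-v\cdot\nabla f^\perp$$

therefore bounds $\nabla\rho$, $\nabla\vartheta$ and $\nabla u+\nabla u^T$ in $H^{-1}(\omega)$ by $CR$.

The inequalities of Nečas and Korn give $n=\rho_0+v\cdot u_0+\vartheta_0|v|^2$, with $\rho_0,\vartheta_0$ constant and $u_0$ rigid, such that $\|f-n\|_\omega\lesssim R$. Since $v\cdot\nabla n=0$, the trace bound gives $\|n^+-Kn^-\|\lesssim R$ on a smaller disc $\Sigma'$.

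These $n$ form a finite-dimensional space, so it remains to show that $n^+=Kn^-$ on $\Sigma'$ implies $n\in\mathcal N$. The $T$-odd part gives $u_{0\parallel}=0$ there, and pairing with $1$ gives $u_{03}=0$. A rigid motion vanishing on a disc is zero. What remains is $\vartheta_0(I-K)|v|^2=0$, which means $n\in\mathcal N$. ∎

**Existence.** Consider $v\cdot\nabla+\lambda\mathcal L/\varepsilon+(1-\lambda)(1+|v|)$ on the functions in $W$ that obey the wall laws.

- For $0\le\lambda<1$ it is bounded below, by Green's formula.
- For $\lambda=0$ it is invertible along characteristics, since each crossing of the channel damps by at least $e^{-h}$.
- For $\lambda=1$, Green's formula gives $\|f^\perp\|^2\lesssim\varepsilon\|\mathcal Af\|_*\inf_{\mathcal N}\|f-n\|$. By Lemma 1, $\mathcal A$ has closed range and kernel $\mathcal N$.

By continuity of the index, $\mathcal A$ has index zero. Its range annihilates $\mathcal N$ by reciprocity, and so equals the annihilator of $\mathcal N$. Thus (1) has a solution, unique modulo $\mathcal N$ and smooth in $\varepsilon$.

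This solution satisfies

$$\mathcal B(f,g)=-\varepsilon\int F\cdot\langle vg\rangle. \tag{12}$$

Differentiate (12) in $\varepsilon$ at fixed $g$, set $g=f$, and use symmetry. The result is $\varepsilon\,dQ_\varepsilon/d\varepsilon=Q_\varepsilon-\varepsilon^{-2}\int\langle f^*\mathcal Lf\rangle$. Inserting the energy identity

$$\varepsilon Q_\varepsilon=\varepsilon^{-1}\int\langle f\mathcal Lf\rangle+\tfrac12\int\big(|f^-|^2-|f^+|^2\big)$$

gives (7).

**Error estimate.** Suppose that $\mathcal Ae=r$ with $Pr=0$, that $e$ is specular at $z=h$, and that $e^+-Ke^-=b$. Suppose that $b$ is $\mathcal E$-valued, is supported on $D$, and vanishes if $\alpha=0$. For a cutoff $\chi\ge0$, define the dissipation

$$\mathcal D_\chi(e)=\varepsilon^{-2}\|\chi^{1/2}e^\perp\|^2+\alpha\varepsilon^{-1}\int_D\chi\,|e^-_{\mathcal E}|^2,$$

where the subscript denotes projection onto $\mathcal E$. When $\alpha>0$, $K$ is a strict contraction on $\mathcal E$. Testing with $\chi e$ therefore gives

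$$\mathcal D_\chi(e)\lesssim\|\chi^{1/2}r\|_*^2+\varepsilon^{-1}\int\chi|b|^2+\varepsilon^{-1}\Big|\int\nabla\chi\cdot\langle ve^2\rangle\Big|. \tag{13}$$

**Kramers' problem.** The inflow version is due to Bardos, Caflisch & Nicolaenko (1986). We give a short proof for the law (2). We work with functions odd in $v_1$ and even in $v_2$, for which the wall law reads $\Phi(v)=\gamma\Phi(v_1,v_2,-v_3)$ for $v_3>0$. If $\gamma=-1$, take $\zeta=0$ and $\varphi=0$.

Otherwise, the Lax–Milgram theorem gives a function $g$, even in $v_3$, such that

$$\int_0^\infty\!\big\langle v_3\tilde g'\,\mathcal L^{-1}(v_3g')+\tilde g\,\mathcal Lg\big\rangle\,d\sigma+\frac{1-\gamma}{1+\gamma}\big\langle|v_3|\,g\tilde g\big\rangle_{\sigma=0}=\big\langle v_3\hat A_{13}\tilde g\big\rangle_{\sigma=0}$$

for all $\tilde g$ of the same parity and finite energy. The energy controls $g$ locally, because it controls $g^\perp$ as well as the derivative and initial value of $\langle|v_3|v_1g\rangle$. Put $\psi=g-\mathcal L^{-1}(v_3g')$. Then $v_3\psi'+\mathcal L\psi=0$, $\psi^\perp$ is square integrable, and $\psi-\hat A_{13}$ obeys the wall law.

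The flux $\langle v_1v_3\psi\rangle$ is constant and square integrable, so it vanishes. Hence

$$2\int_\sigma^\infty\langle\psi\mathcal L\psi\rangle=\langle v_3\psi^2\rangle=\langle v_3(\psi^\perp)^2\rangle\lesssim\langle\psi\mathcal L\psi\rangle,$$

and the integral on the left decays exponentially. The moment $\zeta:=\langle v_3\hat A_{13}\psi\rangle$ is also constant, and it equals $\langle v_1\psi\rangle+\langle v_3\hat A_{13}\psi^\perp\rangle$. So $\varphi=\psi-\zeta v_1$ satisfies

$$\int_0^\infty e^{c\sigma}\langle(1+|v|)\varphi^2\rangle\,d\sigma<\infty,\qquad\langle v_iv_j\varphi\rangle=0\ \text{ for all }i,j. \tag{14}$$

Evaluating $\langle v_3\Phi^2\rangle$ at $\sigma=0$ gives $2\zeta=\langle v_3\varphi^2\rangle+(1-\gamma^2)|\Phi^-|^2>0$.

## Appendix B. Proof of Theorem 1

Let $\|F\|_{L^2}=1$ and $\kappa=\max(1,|k|)$. For dyadic $\lambda$, let $[\,\cdot\,]_\lambda$ be the $\ell^2$ norm of the Fourier coefficients with $\lambda\le\kappa<2\lambda$.

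**Step 1: smoothing the stress.** Solving the Stokes equations mode by mode gives $U=g-Nt$, with $\|g\|_{H^{3/2}}+\|t\|_{H^{-1/2}}\lesssim1$. Here $N$ is a positive symmetric multiplier, with $N(0)=I$ by convention. Up to exponentially small terms,

$$N(k)=|k|^{-1}\Big(I-\frac{k\otimes k}{2|k|^2}\Big).$$

We use a translation argument in the manner of Savaré (1997). Choose a smooth partition of unity $\chi_j$ and open cones $\Gamma_j$ such that, near $\operatorname{supp}\chi_j$, small translations in $\Gamma_j$ map $\bar D$ into $D$. Put $t_j=\chi_jt$. Then $\chi_jU=g_j-Nt_j$, where $g_j=\chi_jg+[N,\chi_j]t$ is bounded in $H^{3/2}$ and $\sum g_j=g$.

For small $y\in\Gamma_j$, the distribution $t_j-t_j(\cdot-y)$ is supported in $\bar D$, so it annihilates $\chi_jU$. Therefore

$$\sum_k(1-\cos k\cdot y)\,\overline{\hat t_j}\cdot N\hat t_j\lesssim|y|.$$

Taking two independent vectors $y$ of length $c/\lambda$ gives $[t_j]_\lambda\lesssim1$.

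Let $\eta_j$ be a mollifier of width $\varepsilon$ supported in $\Gamma_j$, and put $t^\varepsilon=\sum\eta_j*t_j$. This function is smooth, is supported in $D$, and has the same mean as $t$. Moreover,

$$[t^\varepsilon]_\lambda\lesssim(1+\varepsilon\lambda)^{-10},\qquad[t^\varepsilon-t]_\lambda\lesssim\min(\varepsilon\lambda,1). \tag{15}$$

Consequently

$$\|t^\varepsilon\|_{L^2}^2=\sum_{|k|\le1/\varepsilon}|\hat t|^2+O(1)=O(\log(1/\varepsilon)).$$

Let $(u^\varepsilon,p^\varepsilon)$ be the Stokes flow with force $F$, wall stress $t^\varepsilon$ and wall velocity $U^\varepsilon=g-Nt^\varepsilon$. Take $p^\varepsilon$ of mean zero. By (15), $\|\nabla(u^\varepsilon-u)\|_{L^2}^2\lesssim\varepsilon$.

With $\check\eta_j(x)=\eta_j(-x)$, the function $\tilde U=\sum\check\eta_j*(\chi_jU)$ vanishes on $D$. We have

$$U^\varepsilon-\tilde U=\sum_j\big[(g_j-\check\eta_j*g_j)+(\check\eta_j-\eta_j)*Nt_j\big]. \tag{16}$$

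The right side is bounded in $H^1$, because $[t_j]_\lambda\lesssim1$. Hence $\|\nabla U^\varepsilon\|_{L^2(D)}\lesssim1$.

**Step 2: a conservative trial function.** Let $\varphi_1=\varphi$, and obtain $\varphi_2$ by exchanging $v_1$ and $v_2$. Let $\chi(z)$ equal one near $0$ and vanish near $h$. The Knudsen layer is

$$\Psi=\chi(z)\sum_{i=1,2}t^\varepsilon_i(x)\,\varphi_i(z/\varepsilon,v).$$

Put $B=v(|v|^2-5)/\sqrt{10}$ for hard spheres and $B=0$ for the lattice. By parity, the mass and heat fluxes of $\Psi$ are tangential:

$$\langle v\Psi\rangle=j_1(z)\,t^\varepsilon,\qquad\langle B\Psi\rangle=j_2(z)\,t^\varepsilon.$$

Their divergences must be cancelled. Choose smooth functions $\omega_0,\omega_1$ supported in $[0,h/2]$, with $\omega_0(0)=1$, $\int\omega_0=0$, $\omega_1(0)=0$ and $\int\omega_1=1$. For $m=1,2$ define

$$\beta_m=\delta_{m1}\,\zeta\,\omega_0(\kappa z)-\kappa\,\omega_1(\kappa z)\int_0^hj_m,$$

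$$\hat w^m=\varepsilon\Big(\beta_m\hat t^\varepsilon,\ -ik\cdot\hat t^\varepsilon\int_0^z(\beta_m+j_m)\Big).$$

Write $w=w^1$ and $q=w^2$. Each field $w^m+\varepsilon j_mt^\varepsilon$ is divergence free. Both $w$ and $q$ vanish near $z=h$. At $z=0$ we have $w=\varepsilon\zeta t^\varepsilon$ and $q=0$.

The trial function is

$$f_a=v\cdot u+\varepsilon(p^\varepsilon-\hat A:\nabla u^\varepsilon)+\varepsilon\Psi+v\cdot w+B\cdot q.$$

Its first term contains the unsmoothed velocity $u$. Its mass and heat fluxes are divergence free. By (14), its momentum flux is $\varepsilon(p^\varepsilon I-\nabla u^\varepsilon-(\nabla u^\varepsilon)^T)$, whose divergence is $\varepsilon F$. So the residual $r=\mathcal Af_a-\varepsilon F\cdot v$ satisfies $Pr=0$.

Explicitly, $r=r_1+r_2+r_3+r_4$, where

$$r_1=A:\nabla(u-u^\varepsilon),\qquad r_2=\varepsilon v\cdot\nabla(p^\varepsilon-\hat A:\nabla u^\varepsilon)-\varepsilon F\cdot v+\varepsilon^{-1}\mathcal LB\cdot q,$$

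$$r_3=v\cdot\nabla(v\cdot w),\qquad r_4=\varepsilon\mathcal A\Psi+v\cdot\nabla(B\cdot q).$$

In $\mathcal A\Psi$, only the tangential derivatives of $t^\varepsilon$ and an exponentially small term containing $\chi'$ survive.

The function $f_a$ is specular at $z=h$. At $z=0$ it equals

$$v\cdot U+\varepsilon\sum_it_i^\varepsilon\,\Phi_i(0,v)+\varepsilon(p^\varepsilon-Y),$$

$$Y=\sum_{i,j\le2}\hat A_{ij}\partial_iU_j^\varepsilon-\hat A_{33}\nabla\cdot U^\varepsilon,$$

where $\Phi_i$ is the solution (3) for the direction $e_i$. The function $Y$ is even in $v$ and in $v_3$. Outside $D$ we have $t^\varepsilon=0$, so the wall law holds exactly. On $D$ we have $U=0$, and the boundary residual is

$$b=-\varepsilon(1-s)\alpha(I-\Pi)Y.$$

It has the form required in (13), and $\int|b|^2\lesssim\varepsilon^2$ by Step 1.

**Step 3: size of the residual.** In this step, norms are taken in $z$ and $v$ at fixed $k$. The Stokes modes satisfy

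$$\kappa\big(\|\nabla\hat u^\varepsilon\|+\|\hat p^\varepsilon\|\big)+\|\nabla^2\hat u^\varepsilon\|+\|\nabla\hat p^\varepsilon\|\lesssim\|\hat F\|+\kappa^{1/2}|\hat t^\varepsilon|.$$

By (14), $\|j_m\|\lesssim\varepsilon^{1/2}$ and $\int_z^h|j_m|\lesssim\varepsilon e^{-cz/\varepsilon}$. It follows that

$$\Big|\int_0^z(\beta_m+j_m)\Big|\lesssim\big(\delta_{m1}\kappa^{-1}+\varepsilon\big)\mathbf 1_{\kappa z\le h}+\varepsilon e^{-cz/\varepsilon}.$$

Put $y=\varepsilon\kappa$ and $\tau=(1+y)^2|\hat t^\varepsilon|+\kappa^{-1/2}\|\hat F\|$. Substitution in the definitions gives

$$\begin{aligned}
\|\nabla\hat u^\varepsilon\|+\|\hat p^\varepsilon\|&\lesssim\kappa^{-1/2}\tau,\\
\|\hat\Psi\|&\lesssim\varepsilon^{1/2}\tau,\\
\|\hat r_2\|_*+\|\hat r_3\|_*+\varepsilon^{-1}\|\hat q\|&\lesssim(\varepsilon y)^{1/2}\tau,\\
\|\hat r_4\|_*+\|\nabla\cdot\hat w\|&\lesssim\varepsilon^{1/2}\min(y,y^{1/2})\,\tau.
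\end{aligned}\tag{17}$$

By (15), $\sum_k(y^{1/2}+y)\tau^2\lesssim1$. Thus $\|r\|_*^2\lesssim\varepsilon$.

Apply (13) with $\chi=1$ to the error $e=f_a-f$. It gives $\mathcal D_1(e)\lesssim\varepsilon$. The form $\mathcal B(e,e)$ involves $e$ only through $e^\perp$ and, when $\alpha>0$, $e^-_{\mathcal E}$. Hence $|\mathcal B(e,e)|\lesssim\varepsilon^2$.

**Step 4: the flow rate.** Expanding $\mathcal B(e,e)$ with (12) gives the exact identity

$$Q_\varepsilon=\int F\cdot\langle vf_a\rangle+\frac1\varepsilon\Big[\int\langle f_a^*r\rangle+\int(f_a^-,b)-\mathcal B(e,e)\Big].$$

The first integral is $Q_0+\int F\cdot w+O(\varepsilon^{3/2}\|t^\varepsilon\|_{L^2})$.

Since $Pr=0$, we may replace $f_a^*/\varepsilon$ by $-\hat A:\nabla u^\varepsilon+\Xi$, where $\Xi=\Psi^*-\varepsilon^{-1}B\cdot q$. By (14) and parity, $\Xi$ is orthogonal to $r_1$. The term $-\hat A:\nabla u^\varepsilon$ pairs with the first three residuals as follows.

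- With $r_1$ it gives $\int\nabla u^\varepsilon:\nabla(u^\varepsilon-u)$. This equals $\|\nabla(u^\varepsilon-u)\|_{L^2}^2$, because $t^\varepsilon-t$ annihilates $U$.
- With $r_2$ it gives zero, since $r_2$ is odd in $v$.
- With $r_3$ it gives, by the Stokes equations and $w|_{z=0}=\varepsilon\zeta t^\varepsilon$,
$$-\int\big(\nabla u^\varepsilon+(\nabla u^\varepsilon)^T\big):\nabla w=\zeta\varepsilon\|t^\varepsilon\|_{L^2}^2-\int F\cdot w-\int p^\varepsilon\,\nabla\cdot w.$$

The terms $\int F\cdot w$ cancel, and we obtain

$$\begin{aligned}
Q_\varepsilon-Q_0-\zeta\varepsilon\|t^\varepsilon\|_{L^2}^2={}&\|\nabla(u^\varepsilon-u)\|_{L^2}^2-\int p^\varepsilon\,\nabla\cdot w-\int\langle(\hat A:\nabla u^\varepsilon)r_4\rangle\\
&+\int\langle\Xi\,(r-r_1)\rangle+\varepsilon\int_D(Y,(I-K)Y)\\
&-\varepsilon^{-1}\mathcal B(e,e)+o(\varepsilon).
\end{aligned}\tag{18}$$

By (17), the second, third and fourth terms are bounded by $C\varepsilon\sum(y^{1/2}+y)\tau^2\lesssim\varepsilon$. The others are $O(\varepsilon)$ by Steps 1 and 3. This proves (4).

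The map $F\mapsto u_\varepsilon-u$ is symmetric by (12). Its norm is therefore the supremum of its quadratic form, which gives (5).

**Step 5: smooth edges.** We use a theorem of Costabel, Dauge & Duduchava (2003). Consider a classical strongly elliptic pseudodifferential system of order $-1$ on a smooth surface with boundary, with even homogeneous symbol and smooth right-hand side. Its solution in $H^{-1/2}$ supported on the surface is $d^{-1/2}$ times a function smooth up to the edge. This applies to $Nt=g$ on $D$.

Let $t'$ be $t$ cut off smoothly to zero within distance $\varepsilon$ of $\partial D$. Then

$$\|t'\|_{L^2}^2=\log(1/\varepsilon)\oint|a|^2+O(1),\qquad\|\nabla t'\|_{L^2}\lesssim\varepsilon^{-1}.$$

Hardy's inequality gives $\|t-t'\|_{H^{-1/4}}\lesssim\varepsilon^{1/4}$, so $[t-t']_\lambda\lesssim(\varepsilon\lambda)^{1/4}$. Summing over dyadic blocks shows that $\sum_{|k|\le1/\varepsilon}|\hat t|^2=\|t'\|_{L^2}^2+O(1)$. This proves (6). ∎

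## Appendix C. Proof of Theorem 2

All fields are now independent of $x_2$. Take $\chi_j=1$ near the edge $x_j$, whose inward normal is $n_j=\pm1$. Use rescalings and mirror images of one mollifier $\eta\in C_c^\infty(0,1)$. By Step 5,

$$\hat t_j(k)=a_j\sqrt\pi\,(in_jk)^{-1/2}e^{-ikx_j}+O(|k|^{-3/2}). \tag{19}$$

Also, $\|t^\varepsilon\|_{L^2}^2-\int_{d>\varepsilon}t^2$ tends to

$$\sum_ja_j^2\int\big(|\eta*x_+^{-1/2}|^2-x^{-1}\mathbf 1_{x>1}\big)\,dx.$$

So it suffices to show that each term on the right of (18), divided by $\varepsilon$, tends to a multiple of $\sum a_j^2$ that does not depend on the geometry. To compare two channels, we use the same $\eta,\omega_0,\omega_1$ in both.

**The explicit terms.** Fix $\delta>0$. By (15)–(17), the frequencies outside $\delta\le\varepsilon|k|\le1/\delta$ contribute $O(\delta^{1/2}\varepsilon)+o(\varepsilon)$ to each of the first four terms of (18). The same bound holds for their contribution to $\|r\|_*^2$ and to $\varepsilon\|\nabla(U^\varepsilon-\tilde U)\|_{L^2}^2$.

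Inside this band, every multiplier in the construction is a power of $\varepsilon$ times a fixed function of $(\varepsilon k,z/\varepsilon,v)$, smooth in $\varepsilon k$, up to exponentially small errors. Apply a smooth cutoff to the band and use (19) and Poisson summation. Each field becomes, to leading order, a sum over $j$ of one fixed profile, rapidly decreasing in $x_1$. The profile is rescaled by $\varepsilon$, centred at $x_j$, mirrored according to $n_j$ and multiplied by $\pm a_j$. Products of profiles from different edges vanish in the limit.

Let $\varepsilon\to0$ and then $\delta\to0$. This settles the first five terms of (18).

It also gives the following. Use the coordinates $(n_j(x_1-x_j),z)/\varepsilon$, and reflect $v_1$ accordingly. Then the residuals $\tilde r=\varepsilon^{1/2}r$ and $\tilde b=\varepsilon^{-1/2}b$ converge strongly in $L^2$ to $\pm a_j(r_\infty,b_\infty)$, where $(r_\infty,b_\infty)$ does not depend on the geometry. Outside neighbourhoods of the edges of radius $R\varepsilon$, their norms tend to zero as $\varepsilon\to0$ and then $R\to\infty$.

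**The error term.** In these coordinates $\tilde e=\varepsilon^{-1/2}e$ solves the kinetic equation with $\varepsilon=1$ and residuals $(\tilde r,\tilde b)$. Its dissipation is bounded uniformly. Moreover, $\varepsilon^{-2}\mathcal B(e,e)$ is, up to $o(1)$, the sum over the edges of

$$\int\langle(\tilde e^\perp)^*\tilde r\rangle+\int(\tilde e^-_{\mathcal E},\tilde b). \tag{20}$$

An edge with $a_j=0$ contributes $o(1)$. At any other edge we divide by $\pm a_j$.

Let $g$ be the difference of two such normalized errors. They may belong to different values of $\varepsilon$, different edges and different channels. The residuals $(r',b')$ of $g$ tend to zero on every fixed half-disc as both values of $\varepsilon$ tend to zero.

Let $H_R$ be the half-disc of radius $R\ge1$, and put $V=H_{2R}\setminus H_R$. We claim that

$$\mathcal D(g;H_R)\le C\Big(\mathcal D(g;V)+\|r'\|^2_{*,H_{2R}}+\|b'\|^2_{L^2(-2R,2R)}\Big), \tag{21}$$

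with $C$ independent of $R$. Subtracting an element of $\mathcal N$ from $g$ changes neither side. By Lemma 1, rescaled to $V$, we may therefore assume that

$$R^{-1}\|g\|_V\lesssim\|g^\perp\|_V+\|r'\|_{*,V}+\|b'\|_{L^2(-2R,2R)}.$$

Use (13) with $\chi=1$ on $H_R$, $\chi=0$ outside $H_{2R}$ and $|\nabla\chi|\lesssim1/R$. Put $u'=\langle vg\rangle$ and $p'=\langle v_1^2Pg\rangle$. Then

$$\langle vg^2\rangle=2p'u'+\langle v(2Pg+g^\perp)g^\perp\rangle.$$

The field $u'$ is divergence free and tangent to the wall. So $\int\nabla\chi\cdot u'=0$, and we may subtract from $p'$ its mean $\bar p'$ over $V$. Momentum balance reads $\nabla p'=-\nabla\cdot\langle v\otimes v\,g^\perp\rangle$. Nečas' inequality, which is scale invariant, gives $\|p'-\bar p'\|_{L^2(V)}\lesssim\|g^\perp\|_V$. The flux term in (13) is thus at most $CR^{-1}\|g\|_V\|g^\perp\|_V$, and (21) follows.

Fix $R_0$ and an integer $m$. Among the first $m$ dyadic half-annuli outside $H_{R_0}$, one carries dissipation at most $C/m$. By (21), $\limsup\mathcal D(g;H_{R_0})\le C/m$. Since $m$ is arbitrary, the normalized errors are locally Cauchy in the dissipation norm, with a common limit for all geometries.

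Together with the strong convergence of the residuals, this shows that (20) tends to a universal constant times $a_j^2$. ∎

## Appendix D. Proof of Theorem 3

**Reduction to the wall.** For longitudinal flow, $f$ is $v_2$ times a function of $(c_1,c_3)$. Let $\mathsf a_0$, $\mathsf a$ and $\mathsf w$ be the averages of this function over $(0,0)$, $(\pm1,0)$ and $(0,\pm1)$. Equation (1) becomes

$$\mathsf a_0=\mathsf a-3\varepsilon^2\partial_1^2\mathsf a=\mathsf w-3\varepsilon^2\partial_z^2\mathsf w=\tfrac13(\mathsf a_0+\mathsf a+\mathsf w)+\varepsilon^2F.$$

For $k\ne0$ this gives $\partial_z^2\hat{\mathsf w}=k^2\hat{\mathsf w}/(1+6\varepsilon^2k^2)$. Put $\mathsf t=\partial_z\mathsf w$ at the wall.

For transversal flow, the odd part of $f$ is

$$v_1\big[(1-c_3^2)\mathsf a_1+c_3^2\mathsf w_1\big]+v_3\big[(1-c_1^2)\mathsf a_3+c_1^2\mathsf w_3\big].$$

The even part is $-\varepsilon v\cdot\nabla f_o$ plus a density. Eliminating it leaves the Euler–Lagrange equations of the energy density

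$$2(\partial_1\mathsf a_1)^2+2(\partial_z\mathsf a_3)^2+(\nabla\cdot\mathsf w)^2+(\partial_z\mathsf w_1+\partial_1\mathsf w_3)^2+\frac2{9\varepsilon^2}|\mathsf a-\mathsf w|^2,$$

under the constraint $\nabla\cdot(2\mathsf a+\mathsf w)=0$. On both planes $\mathsf a_3=\mathsf w_3=0$. Put $\mathsf t=\partial_z\mathsf w_1+\partial_1\mathsf w_3$ at the wall.

Expand the tangential components in $\cos lz$ and the normal ones in $\sin lz$. Set $X=9\varepsilon^2k^2$, $Z=9\varepsilon^2l^2$ and $\Delta=X+Z+2XZ$. After minimizing over $\mathsf a$, the energy matrix in the variables $(k\mathsf w_1,l\mathsf w_3)$ has entries

$$E_{11}=\frac SX+\frac{9+X+13Z+XZ}{2\Delta},\qquad E_{13}=\frac{9+7S+9XZ}{2\Delta},$$

and $E_{33}$ is $E_{11}$ with $X$ and $Z$ exchanged. Its determinant is

$$\det E=\frac{9S^2+3S^3+6XZS+5XZ(X-Z)^2}{2\Delta XZ}.$$

The response of $\mathsf w_1$ to a source acting on $\mathsf w_1$ is then $E_{33}/(k^2\det E)=\varepsilon^2g_2(\varepsilon k,\varepsilon l)$.

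In both cases, let $\mathsf W$ be the streamwise component of $\mathsf w$ at the wall. For $k\neq0$,

$$\hat{\mathsf W}=-m_\varepsilon(k)\,\hat{\mathsf t},\qquad m_\varepsilon(k)=\frac{\varepsilon^2}h\sum_{l\in(\pi/h)\mathbb Z}g_\theta(\varepsilon k,\varepsilon l).$$

The wall law says that $\mathsf W=\zeta\varepsilon\mathsf t$ on $D$ and $\mathsf t=0$ elsewhere. The zero mode gives $\int\mathsf t=1$ and $L_s=\int\mathsf W+O(\varepsilon^2)$. These are the optimality conditions for

$$L_s(\varepsilon)=\zeta\varepsilon+\min\sum_{k\ne0}(m_\varepsilon+\zeta\varepsilon)\,|\hat{\mathsf t}|^2+O(\varepsilon^2), \tag{22}$$

where the minimum is over $\mathsf t$ of mean one supported in $\bar D$.

The Stokes symbol $m_0$ is obtained by replacing $g_\theta$ with $g_1^0=(y^2+w^2)^{-1}$ or $g_2^0=w^2(y^2+w^2)^{-2}$. The explicit formulas show that

$$0\le g_\theta-g_\theta^0\le\frac{Cy^2}{y^2+w^2}.$$

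Thus $M=M_\theta$ is continuous, $M\ge1$, and $M=1+\theta\zeta|y|+O(y^2)$. The difference $g_\theta-g_\theta^0$ is bounded and rational of fixed degree in $w$, so its total variation in $w$ is uniformly bounded. We can therefore compare the sum over $l$ with its integral. With $\mathsf M_k=(m_\varepsilon+\zeta\varepsilon)/m_0\ge1$, this gives, uniformly in $k$,

$$m_0(\mathsf M_k-1)=\frac{M(\varepsilon k)-1}{\theta|k|}+O(\varepsilon^2). \tag{23}$$

**Completing the square.** In the weight $m_0$, the Stokes stress $t$ is orthogonal to all functions of mean zero supported in $\bar D$. So, up to $O(\varepsilon^2)$, (22) becomes

$$L_s(\varepsilon)-L_s(0)=\zeta\varepsilon+\sum_{k\ne0}m_0\Big(1-\frac1{\mathsf M_k}\Big)|\hat t|^2+\min\sum_{k\ne0}m_0\mathsf M_k\Big|\hat{\mathsf t}-\frac{\hat t}{\mathsf M_k}\Big|^2. \tag{24}$$

Use (19) and (23), and remove the cross terms between edges by the Riemann–Lebesgue lemma. The first two terms of (24) then equal

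$$\zeta\varepsilon\sum_{|k|\le1/\varepsilon}|\hat t|^2+\frac\varepsilon\theta\sum_ja_j^2\int_0^\infty\Big[1-\frac1M-\theta\zeta y\mathbf 1_{y<1}\Big]\frac{dy}{y^2}+o(\varepsilon). \tag{25}$$

**Wiener–Hopf factorization.** Let $H^2_\pm$ be the Fourier transforms of $L^2(\mathbb R_\pm)$. Since $y^{-1}\log M\in L^2$, we can write $\log M=\ell+\bar\ell$ with $\ell/y\in H_+^2$. The function $M_+=e^\ell$ is outer, and $\operatorname{Re}\ell\ge0$ in its half-plane. Hence

$$|1-e^{-\ell}|\le|\ell|,\qquad|1-e^{-\ell}-\ell|\le|\ell|^2/2.$$

So $(1-1/M_+)/y\in H^2_+$. Also $(1-e^{-\ell}-\ell)/y^2$ lies in the Hardy space $H^1$, and therefore has zero integral.

Write $\mathsf t=t^\varepsilon+\mathsf t'$. The last term of (24) is the squared distance, in the weight $m_0\mathsf M_k$, from $\hat t/\mathsf M_k-\hat t^\varepsilon$ to the functions of mean zero supported in $\bar D$. Frequencies outside $\delta\le\varepsilon|k|\le1/\delta$ contribute $O(\delta\varepsilon)$ to the squared norm of this target. It therefore concentrates at the edges, as in Appendix C.

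After rescaling and multiplying by $M_+(iy)^{-1/2}$, the squared distance divided by $\varepsilon$ tends to

$$\frac{\sum a_j^2}{2\theta}\ \inf_{\psi\in H_+^2}\int_{\mathbb R}\Big|\psi-\frac{1/\overline{M_+}-M_+\hat\eta}{iy}\Big|^2dy. \tag{26}$$

Both inequalities in this limit follow from test functions.

- Rescaled derivatives of functions $\phi\in C_c^\infty(0,\infty)$ are admissible choices of $\mathsf t'$. They give the upper bound.
- Rescaled functions $\phi\in C_c^\infty(-\infty,0)$ annihilate every admissible $\mathsf t'$. They give the lower bound by the Cauchy–Schwarz inequality.

The corresponding families $M_+(iy)^{1/2}\hat\phi$ and $(-iy)^{1/2}\hat\phi/\overline{M_+}$ are dense in $H^2_+$ and $H^2_-$. This follows from the Beurling–Lax theorem, because the multipliers are outer.

Since $(1-M_+\hat\eta)/y\in H_+^2$, the infimum in (26) is $\int_{\mathbb R}|1-1/M_+|^2y^{-2}\,dy$. Now

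$$1-\frac1M+\Big|1-\frac1{M_+}\Big|^2=2\operatorname{Re}\,(1-e^{-\ell}).$$

By the vanishing integral above, the right side may be replaced by $2\operatorname{Re}\ell=\log M$. Adding (25) and (26) therefore produces the integral in (10).

**The constants.** It remains to convert the Fourier cutoff in (25) into the spatial cutoff in (8). Each of the two truncations differs from $\|t^\varepsilon\|_{L^2}^2$ by a universal multiple of $\sum a_j^2$, up to $o(1)$. The same multiples arise for the function $x_+^{-1/2}e^{-x}$ on the line. For that function the truncations are $\log(2/\varepsilon)+o(1)$ and $-\log(2\varepsilon)-\gamma_E+o(1)$. Their difference is $\gamma_E+\log4$, which proves (10).

Finally, $M_1=\sqrt{1+6y^2}+\zeta|y|$. Put $\sqrt6\,y=\sinh x$ and $\nu=\zeta/\sqrt6$, and integrate by parts. As $\delta\to0$,

$$\int_\delta^\infty\frac{\log M_1}{y^2}\,dy=\zeta+\zeta\log\frac2{\sqrt6\,\delta}+\sqrt6\,(1-\nu^2)\int_0^\infty\frac{dx}{\cosh x+\nu\sinh x}+o(1).$$

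The last integral equals $\arccos\nu/\sqrt{1-\nu^2}$, which gives (11). ∎
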